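\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tbx}{\tilde{\mathbf{x}}}
\newcommand{\tbv}{\tilde{\mathbf{v}}}
\newcommand{\hel}{\mathsf{h}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\jb}[1]{\langle #1\rangle}
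\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Poisson approximation for the Anderson Hamiltonian]{Poisson approximation in total variation\\ for the continuous Anderson Hamiltonian in $1$-d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Anderson Hamiltonian $\cH_L$ with white noise potential on a segment of length $L$. Dumaz and Labb\'e proved that its eigenvalues are asymptotically Poisson in windows that contain a bounded number of them, around an energy $E$ which is either fixed or such that $1\ll E\ll L$. We show that the whole configuration of eigenvalues in a window is close to a Poisson process in \emph{total variation}, at an explicit rate, as soon as the window contains $o(1)$ eigenvalues per localization length. At a fixed energy this allows for $o(L)$ eigenvalues. The threshold is sharp. The bound is uniform over the localized spectrum, and covers the negative energies that lie between the bottom and the bulk. We also show that the centers of mass are close to i.i.d.~uniform variables that are exactly independent of the spectrum. The proofs rest on an exact Gibbs description of the eigenvalues and norming constants of $\cH_L$, valid for every $L$.
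\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Anderson~\cite{And} predicted that a random potential can confine the eigenfunctions of a Schr\"odinger operator to small regions of space. When this happens, distant regions contribute almost independently to the spectrum, and the eigenvalues of the operator restricted to a large box should look like a Poisson process. In dimension one, localization was established by Goldsheid, Molchanov and Pastur~\cite{GMP} and Poisson statistics by Molchanov~\cite{Mol}. Minami~\cite{Min} treated the lattice model in any dimension. Recent work includes Bernoulli potentials~\cite{Han} and band matrices~\cite{FZ}.

\medskip

This article is about the operator $\cH_L=-\partial_t^2+\xi$ on a segment of length $L$, with Dirichlet b.c., where $\xi$ is a white noise. Its spectrum near an energy $E=E(L)$ was analyzed in a series of works by Dumaz and Labb\'e. They obtained Poisson statistics for the lowest eigenvalues, $E\sim-(\frac38\ln L)^{2/3}$, in~\cite{DL20}. In~\cite{DL24} they did so for fixed $E$ (Bulk regime) and for $1\ll E\ll L$ (Crossover regime). They showed in~\cite{DL23} that localization ends at $E\asymp L$. These Poisson limit theorems are microscopic: they concern windows with $O(1)$ eigenvalues, hold for the vague topology, and come without a rate.

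\medskip

We ask for the largest window in which no statistical test can tell the eigenvalues from a Poisson process. The answer depends on the number $\delta$ of eigenvalues that the window contains \emph{per localization length}. At energies $E\ll L$, the total variation distance to the Poisson process goes to $0$ if $\delta\to0$, and to $1$ if $\delta\to\infty$. In particular, the spectrum is Poisson in total variation in the following windows:
\begin{enumerate}
\item Bulk: any window of length $o(1)$, that is, with $o(L)$ eigenvalues;
\item Crossover: any window of length $o(E^{-1/2})$, that is, with $o(L/E)$ eigenvalues;
\item Negative energies: the entire half-line $(-\infty,E]$, where $E\to-\infty$ arbitrarily slowly.
\end{enumerate}
The third case includes the range $1\ll -E\ll(\ln L)^{2/3}$, which is covered by neither~\cite{DL20} nor~\cite{DL24}. We also allow finite unions of windows, so that disjoint windows are asymptotically independent.

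\medskip

Let us comment on the method. The usual route to Poisson statistics is to cut the segment into independent boxes. This displaces every eigenvalue a little, which total variation does not tolerate. Moreover, in the Bulk, a window with many more than $\sqrt L$ eigenvalues should contain pairs whose eigenfunctions overlap, and no choice of boxes separates them. We proceed in another way. We compute exactly the conditional law of finitely many eigenvalues and norming constants given the others. It turns out that the eigenvalues form a gas whose interaction is of mean-field type in the localized phase. We then remove one eigenvalue from the window by a collective move of several eigenvalues, designed to be almost invisible from the rest of the spectrum, and we show that this move has a small cost. The Poincar\'e inequality of the Poisson process converts this into a bound in total variation.

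\medskip

We now discuss related work. The closest results beyond the microscopic scale are those of Germinet and Klopp~\cite{GK}, for bounded potentials that satisfy Wegner and Minami estimates. They approximate eigenvalues, up to small displacements, by independent variables. In dimension one, and with the best Minami exponent, their Theorem~1.1 describes all the eigenvalues of windows that contain at most $L^{1/3-\epsilon}$ of them. Their Theorem~1.2 describes most of the eigenvalues of windows whose size is a negative power of $\ln L$. Independence of microscopic windows was proved for other models in~\cite{Klo,Shi}. We do not know of a previous result that locates the threshold for Poisson approximation in total variation for a random Schr\"odinger operator.

Several ideas used below come from integrable systems. Dirichlet eigenvalues and norming constants are canonical coordinates for the KdV equation~\cite{FM,PT}, and white noise is invariant under this equation~\cite{QV}. McKean and Vaninsky~\cite{MV} expressed a Gibbs measure of the cubic Schr\"odinger equation in spectral variables. The nearest relative of our Gibbs description is Spohn's formula for the eigenvalues of the Lax matrix of the open Toda chain~\cite[Sec.~9.2]{Spo}, a finite-dimensional density in which the same Bessel function appears. Aggarwal~\cite{Agg} used the end entries of the eigenvectors of that matrix to locate their centers, and we locate centers of mass in the same way. The law of a single boundary derivative of an eigenfunction of $\cH_L$ was studied in the physics literature by Fyodorov~\cite{Fyo}. Finally, the use of a Poincar\'e inequality to prove Poisson approximation in Hellinger distance appears, for integer-valued variables, in~\cite{KHJ}.

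\section{Main results}

Let $B$ be a Brownian motion and $\xi=B'$. The operator $\cH_L=-\partial_t^2+\xi$ on $(0,L)$, with Dirichlet b.c., is self-adjoint with simple eigenvalues $\gl_1<\gl_2<\ldots$, see~\cite{FN}. We write $\varphi_m$ for the normalized eigenfunctions and $U_m:=\int_0^Lt\,\varphi_m(t)^2dt$ for their centers of mass.

Let $N$ be the integrated density of states, $n=N'$ the density of states and $\gamma$ the Lyapounov exponent, so that $1/\gamma$ is the localization length. They are explicit~\cite{Hal,FN,DL24}:
\begin{equation}\label{Eq:N}
\frac1{N(\gl)}=\sqrt{2\pi}\int_0^\infty u^{-1/2}e^{-2\gl u-u^3/6}\,du\;,\qquad n=4\gamma N\;.
\end{equation}
(The second identity is the formula of~\cite{DL24} for $\nu_\gl=2\gamma(\gl)$.) We compare $\eta_L:=\sum_m\delta_{\gl_m}$ with a Poisson process $\Pi_L$ of intensity $Ln(\gl)d\gl$. For $\Delta\subset\R$ we set
$$\delta(\Delta):=\int_\Delta\frac{n(\gl)}{\gamma(\gl)}\,d\gl=4\int_\Delta N(\gl)\,d\gl\;,\qquad E_\Delta:=1\vee\sup\Delta\;,\qquad\eps:=\delta(\Delta)+\frac{E_\Delta}{L}\;.$$
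Our first result is non-asymptotic. The intervals in it may be unbounded from below.

\begin{theorem}[Poisson approximation]\label{Th:TV}
For every $\ell\ge1$ there is a constant $C$ such that, for all $L$ and every union $\Delta$ of at most $\ell$ intervals with $\eps\le1/3$,
$$\dtv\big(\eta_L|_\Delta,\Pi_L|_\Delta\big)\le C\sqrt\eps\,\ln^C(1/\eps)\;.$$
If $\Delta\subset[-A,\infty)$ for some $A\ge1$, the distance is also at most $CA^C\sqrt\eps$.
\end{theorem}

Our second result shows that $\delta\asymp1$ is the threshold.

\begin{theorem}[Sharpness]\label{Th:Sharp}
If $\Delta=\Delta(L)\subset(-\infty,L]$ is an interval and $\delta(\Delta)\to\infty$ as $L\to\infty$, then $\dtv(\eta_L|_\Delta,\Pi_L|_\Delta)\to1$.
\end{theorem}

Our third result concerns the centers of mass.

\begin{theorem}[Centers of mass]\label{Th:Centers}
For every $L$ there are functions $u_1,u_2,\ldots$ of the noise that are i.i.d., uniform on $[0,1]$, independent of the whole spectrum, and have the following property. For $\ell\ge1$ and $\alpha\in(0,1/2)$ there is $C=C(\ell,\alpha)$ such that, for all $\Delta$ as in Theorem~\ref{Th:TV},
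$$\P\Big(\max_{\gl_m\in\Delta}\Big|\frac{U_m}L-u_m\Big|>\Big(\frac{E_\Delta}L\Big)^\alpha\Big)\le C\,\frac{E_\Delta}L\;.$$
\end{theorem}

The bound of Theorem~\ref{Th:TV} therefore also holds for the marked process $\sum_{\gl_m\in\Delta}\delta_{(\gl_m,u_m)}$. Specializing to microscopic windows, we recover~\cite[Theorem~1]{DL24} and extend it to energies that go to $-\infty$.

\begin{corollary}[Microscopic statistics]\label{Cor:Micro}
If $E=E(L)$ satisfies $E/L\to0$ and $LN(E)\to\infty$, then $\sum_m\delta_{(Ln(E)(\gl_m-E),\,U_m/L)}$ converges in law, for the vague topology, to a Poisson process on $\R\times[0,1]$ with Lebesgue intensity.
\end{corollary}

We do not claim that the exponent $1/2$ in Theorem~\ref{Th:TV} is optimal, and we do not identify the limit of the distance when $\delta$ converges to a positive constant. The sharp decay rate and the limiting shape of the eigenfunctions, which are the other results of~\cite{DL24}, are not revisited here.

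Section~\ref{Sec:Data} introduces the objects we work with. Section~\ref{Sec:Strategy} states the intermediate results and deduces the theorems from them. The remaining sections prove these intermediate results.

\section{The spectral data}\label{Sec:Data}

We write $\jb x:=1+|x|$. The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, do not depend on $L$, on $\Delta$, or on the parameters $E$ and $R$ introduced below.

\subsection{Solutions and Weyl functions}

Let $y(t,z)$ and $\chi(t,z)$ solve $-f''+\xi f=zf$ with $(y,y')(0)=(0,1)$ and $(\chi,\chi')(0)=(1,0)$. The equation makes sense for any continuous $B$ with $B(0)=0$: setting $f^{[1]}=f'-Bf$, it reads
$$f'=Bf+f^{[1]}\;,\qquad (f^{[1]})'=-(z+B^2)f-Bf^{[1]}\;.$$
Hence $y,y',\chi,\chi'$ are entire in $z$ and continuous in $B$ for the uniform norm. Gr\"onwall's Lemma applied to $\beta|f|+|f^{[1]}|$ gives, on $[0,L]$,
\begin{equation}\label{Eq:Gronwall}
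|y|+|y'|+|\chi|+|\chi'|\lesssim\beta e^{2\beta L}\;,\qquad\beta:=1+\|B\|_\infty+|z|^{1/2}\;.
\end{equation}
Let $\Lambda$ be the tent function of height $1$ on $[0,t]$. Since $\chi y'-\chi'y=1$, we have $t/2=-\int_0^ty(2\Lambda\chi'+\Lambda'\chi)$. Therefore, with norms in $L^2(0,t)$,
\begin{equation}\label{Eq:Tent}
\|y\|^{-1}\le4t^{-1}\|\chi'\|+4t^{-2}\|\chi\|\;.
\end{equation}

The characteristic function $D(z):=y(L,z)$ has order at most $1/2$ and simple zeros $\gl_m$, so that
\begin{equation}\label{Eq:Hadamard}
\frac{D(z)}{D(z')}=\prod_m\frac{\gl_m-z}{\gl_m-z'}\;.
\end{equation}
We set
$$T_m:=\ln|D'(\gl_m)|\;,\quad\kappa_m:=\ln|y'(L,\gl_m)|\;,\quad a_m:=\varphi_m'(0)^2\;,\quad b_m:=\varphi_m'(L)^2\;.$$
The $\kappa_m$ are the norming constants. At $z=\gl_m$ we have the classical identities $\int_0^Ly^2=D'(\gl_m)y'(L)$ and $\chi(L)y'(L)=1$. They give
\begin{equation}\label{Eq:ab}
a_m=\frac{\chi(L)}{D'(\gl_m)}=e^{-T_m-\kappa_m}\;,\quad b_m=\frac{y'(L)}{D'(\gl_m)}=e^{-T_m+\kappa_m}\;,\quad s_m:=a_m+b_m=2e^{-T_m}\cosh\kappa_m\;.
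\end{equation}
The Weyl functions $M_0(z):=-\chi(L,z)/D(z)$ and $M_L(z):=-y'(L,z)/D(z)$ are exchanged by the reflection $t\mapsto L-t$, which preserves the law of the noise. Green's formula and Parseval's identity yield, for $z\notin\R$,
\begin{equation}\label{Eq:Weyl}
\frac{\Im M_0}{\Im z}=\int_0^L|\chi+M_0y|^2=\sum_m\frac{a_m}{|\gl_m-z|^2}\;,\qquad\frac{\Im M_L}{\Im z}=\frac{\int_0^L|y|^2}{|D(z)|^2}=\sum_m\frac{b_m}{|\gl_m-z|^2}\;.
\end{equation}

\subsection{Density of states and Lyapounov exponent}

By \eqref{Eq:N}, $2\gamma$ and $-\gamma'$ are the mean and the variance of the probability density proportional to $u^{-1/2}e^{-2\gl u-u^3/6}$. Laplace's method then shows that $1/\gamma$ is Lipschitz on $\R$, and that
\begin{equation}\label{Eq:Asymp}
N\asymp\gl^{1/2}\;,\ \ \gamma\asymp\gl^{-1}\quad\text{on }[1,\infty)\;;\qquad N\lesssim e^{-|\gl|^{3/2}}\;,\ \ \gamma\asymp\jb\gl^{1/2}\quad\text{on }(-\infty,1]\;.
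\end{equation}
We also need the classical expression of these quantities by the Airy function~\cite{Hal,DG}. The function $F(z):=\mathrm{Ai}(2^{2/3}e^{-\ii\pi/3}z)$ does not vanish for $\Im z\ge0$, and $\Omega:=-F'/(2F)$ satisfies $\Omega=\gamma-\ii\pi N$ on $\R$. The asymptotics of $\mathrm{Ai}$ give $|\Omega|\lesssim\jb z^{1/2}$ and $|\Omega'|\lesssim\jb z^{-1/2}$ for $\Im z\ge0$. Consequently we have the Thouless formula
\begin{equation}\label{Eq:Thouless}
\Omega'(z)=\int\frac{n(\gl)\,d\gl}{z-\gl}\;,\qquad\Re\big(\Omega(z)-\Omega(z')\big)=\int\ln\Big|\frac{\gl-z}{\gl-z'}\Big|\,n(\gl)\,d\gl\;.
\end{equation}

For a real $d$-tuple $\bx=(x^1,\ldots,x^d)$ we set $P_\bx(z):=\prod_j(z-x^j)$.

\begin{lemma}\label{Lemma:Balance}
If $d\ge2$ and $P_{\tbx}-P_\bx$ is constant, then
$$\int\ln\Big|\frac{P_{\tbx}(\gl)}{P_\bx(\gl)}\Big|\,\frac{n(\gl)}{\gamma(\gl)}\,d\gl=\sum_j\ln\frac{N(\tilde x^j)}{N(x^j)}\;.$$
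\end{lemma}
\begin{proof}
The function $h(z)=\sum_j(\ln(z-\tilde x^j)-\ln(z-x^j))$ is analytic in the upper half-plane and is $O(|z|^{-d})$ at infinity. Hence $\int_\R h\Omega=0$. On $\R$ we have $\Im h(\gl)=\pi\sum_j(\un_{\gl<\tilde x^j}-\un_{\gl<x^j})$. Taking imaginary parts gives $\int N\Re h=\sum_j\int_{x^j}^{\tilde x^j}\gamma$. We conclude with $n/\gamma=4N$ and $4\gamma=(\ln N)'$.
\end{proof}

\subsection{Rescaled coordinates}

Given a reference energy $E\in[1,L]$, we set
$$k:=\sqrt E\;,\qquad\tau:=L/E\;,\qquad x_m:=k(\gl_m-E)\;,\qquad\eta:=\sum_m\delta_{x_m}\;.$$
Up to constants, $\tau$ is the number of localization lengths in the segment, and also the number of points of $\eta$ in $[0,1]$. With $\gl=E+x/k$, we define
$$\rho(x):=\frac Lk\,n(\gl)\;,\quad\Gamma(x):=L\gamma(\gl)\;,\quad\fd(x):=\eta((-\infty,x])-\int_{-\infty}^x\rho\;,\quad\cL(z):=\ln\Big|kD\Big(E+\frac zk\Big)\Big|\;.$$
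We write $\rho(I)=\int_I\rho$. Note that $T_m=\lim_{x\to x_m}(\cL(x)-\ln|x-x_m|)$. The function $\omega(z):=L\Omega(E+z/k)$ satisfies \eqref{Eq:Thouless} with $\rho$ in place of $n$. Since $\gl\le E/2$ forces $|x|\ge k^3/2$, the bounds of the previous subsection give
\begin{equation}\label{Eq:Rescaled}
\begin{gathered}
|\omega'(z)|\lesssim\tau\jb z^{1/3}\;,\qquad\rho(x)\lesssim\tau\jb x^{1/3}\;,\qquad\Big|\int_0^x\rho\Big|\lesssim\tau|x|\;,\qquad\frac\rho\Gamma\lesssim\jb x^{1/2}\;,\\
\frac1\Gamma\lesssim\frac{\jb x}\tau\;,\qquad\Big|\Big(\frac1\Gamma\Big)'\Big|\lesssim\frac1\tau\;,\qquad\text{and for }x\ge0\;,\quad\frac1\rho+\Big|\Big(\frac1\rho\Big)'\Big|\lesssim\frac{\jb x}\tau\;.
\end{gathered}
\end{equation}

\section{Strategy of proof}\label{Sec:Strategy}

\subsection{Gibbs description}

Formally, white noise is the measure $e^{-2\sum_ms_m}\prod_md\gl_md\kappa_m$, up to a counterterm that depends on $\sum_m\gl_m$. To give this a meaning, fix $K\ge1$, set $D_K(z):=D(z)/\prod_{j\le K}(\gl_j-z)$, and let $\cF_K$ be the $\sigma$-field generated by $D_K$, by $(\kappa_m)_{m>K}$ and by $\Sigma_K:=\sum_{j\le K}\gl_j$. Consider the $\cF_K$-measurable convex set
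$$\mathcal O_K:=\Big\{(\tilde\gl_j,\tilde\kappa_j)_{j\le K}\in\R^{2K}:\ \tilde\gl_1<\ldots<\tilde\gl_K<\gl_{K+1}\;,\ \sum_j\tilde\gl_j=\Sigma_K\Big\}\;.$$
For a point of $\mathcal O_K$, we put $(\tilde\gl_m,\tilde\kappa_m):=(\gl_m,\kappa_m)$ when $m>K$, and
$$\tilde D(z):=D_K(z)\prod_{j\le K}(\tilde\gl_j-z)\;,\qquad\tilde s_m:=\frac{2\cosh\tilde\kappa_m}{|\tilde D'(\tilde\gl_m)|}\;.$$
As $m\to\infty$, $\tilde s_m/s_m-1$ is of order $\gl_m^{-2}$ at most. By \eqref{Eq:Weyl}, the series $\sum_m(\tilde s_m-s_m)$ thus defines a smooth function on $\mathcal O_K$, which can be differentiated term by term. Finally, with $K_0$ the modified Bessel function, set
$$\psi(T):=\ln\int_\R\exp(-4e^{-T}\cosh\kappa)\,d\kappa=\ln\big(2K_0(4e^{-T})\big)\;.$$

\begin{theorem}[Gibbs description]\label{Th:Gibbs}
Let $L>0$ and $K\ge1$. Given $\cF_K$, the law of $(\gl_j,\kappa_j)_{j\le K}$ has a density on $\mathcal O_K$ proportional to
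$$\exp\Big(-2\sum_{m\ge1}(\tilde s_m-s_m)\Big)\;.$$
In particular, given $D$, the $\kappa_m$ are independent with densities $\exp(-4e^{-T_m}\cosh\kappa-\psi(T_m))$.
\end{theorem}

The subtraction of $s_m$ only affects the normalization. The standard expansions of $K_0$ and $K_0'$ give
\begin{equation}\label{Eq:psi}
\psi(T)=\ln(2T)+O(T^{-1})\;,\qquad\psi'(T)=T^{-1}+O(T^{-2})\;,\qquad T\to\infty\;,
\end{equation}
and $\psi'(T)\sim4e^{-T}$ as $T\to-\infty$. Since $\psi'$ is positive and continuous, we also get
\begin{equation}\label{Eq:psi2}
|\psi(T+h)-\psi(T)|\lesssim|h|\,\psi'(T)\;,\qquad T\in\R\;,\ |h|\le1\;.
\end{equation}

We will mostly use the following consequence of the theorem. Let $\sigma$ be a finite, compactly supported measure on pairs $(\bx,\tbx)$ of increasing $d$-tuples with equal sums. Assume that both marginals are absolutely continuous, and write $\sigma=d\bx\,\sigma_\bx(d\tbx)=d\tbx\,\tilde\sigma_{\tbx}(d\bx)$. Define two measures on triples $(\bx,\tbx,\hat D)$, where $\hat D$ is an entire function, by
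$$Q(G):=\E\sum_{\bx}\int\sigma_\bx(d\tbx)\,G(\bx,\tbx,D/P_\bx)\;,\qquad\tilde Q(G):=\E\sum_{\tbx}\int\tilde\sigma_{\tbx}(d\bx)\,G(\bx,\tbx,D/P_{\tbx})\;.$$
Both sums run over the increasing $d$-tuples of eigenvalues. The \emph{cost} of a triple is
$$\Theta:=\sum_m\big(\psi(\tilde T_m)-\psi(T_m)\big)\;,$$
where $T_m$ and $\tilde T_m$ are computed from $\hat DP_\bx$ and $\hat DP_{\tbx}$ respectively.

\begin{proposition}[Exchange formula]\label{Prop:Exchange}
For $L\ge1$, the series $\Theta$ converges almost everywhere and $\tilde Q=e^\Theta Q$.
\end{proposition}

\subsection{Fluctuations of the spectrum}

In rescaled coordinates, let $Z$ be the smallest number in $[1,\infty]$ such that, for all $x,x'\in\R$ with $|x-x'|\le1$,
\begin{align}
|\fd(x)|&\le Z\sqrt\tau\,\jb x^{3/4}\;,\label{Eq:Z1}\\
|\fd(x')-\fd(x)|&\le Z\sqrt\tau\,\jb x^{3/4}\big(|x'-x|+1/\tau\big)^{1/4}\;,\label{Eq:Z2}\\
|\cL(x+\ii/\tau)-\Gamma(x)|&\le Z\sqrt\tau\,\jb x^2\;.\label{Eq:Z3}
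\end{align}
Set also $S:=\sum_m(s_m+\psi'(T_m))\jb{x_m}^{-2}$.

\begin{proposition}[Moment bounds]\label{Prop:Moments}
Uniformly over $1\le E\le L$, we have $\E[S]\lesssim1$ and $\E[Z^p]\le C_p$ for every $p\ge1$.
\end{proposition}

Put $Y:=\tau^{1/20}$. Let $\cG$ be the event on which $Z\le Y$, $S\le\tau^2$, and the points of $\eta$ in $[-2Y,2Y]$ are at mutual distance at least $\tau^{-20}$.

\begin{proposition}[Good event]\label{Prop:Good}
For $\tau$ large enough, $\P(\cG^c)\lesssim\tau^{-2}$. On $\cG$, we have $|T_m-\Gamma(x_m)|\lesssim Z\sqrt\tau\jb{x_m}^2$ whenever $|x_m|\le Y$.
\end{proposition}

By \eqref{Eq:psi}, moving one eigenvalue thus changes the weight $e^{\psi(T_m)}$ of a typical other one by a factor $1+O(1/\tau)$. This is the mean-field structure mentioned in the introduction.

\subsection{Poisson statistics}

For finite measures, let $\hel^2(\nu,\nu'):=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$. The Hellinger distance $\hel$ is a metric, and it decreases when both measures are pushed forward by the same map. For a bounded Borel set $\Delta$ and $I\subset\Delta$, define two measures on pairs made of a point and a configuration:
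$$\mathsf C_I(G):=\E\sum_{\gl_m\in I}G\big(\gl_m,\eta_L|_\Delta-\delta_{\gl_m}\big)\;,\qquad\mathsf P_I(G):=\E\int_IG\big(\gl,\eta_L|_\Delta\big)Ln(\gl)\,d\gl\;.$$
For a Poisson process they would coincide. Conversely, we have the following.

\begin{lemma}\label{Lemma:Poincare}
We have $\dtv(\eta_L|_\Delta,\Pi_L|_\Delta)\le\hel(\mathsf C_\Delta,\mathsf P_\Delta)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{Th:Gibbs}, $(\gl_1,\ldots,\gl_{K-1})$ has a Lebesgue density for every $K$. Hence the law of $\eta_L|_\Delta$ has a density $f$ with respect to the law of $\Pi:=\Pi_L|_\Delta$. The Mecke equation and the Poincar\'e inequality for Poisson processes~\cite[Theorems 4.1 and 18.7]{LP} give, in turn,
$$\hel^2(\mathsf C_\Delta,\mathsf P_\Delta)=\int_\Delta\E\Big[\big(\sqrt{f(\Pi+\delta_\gl)}-\sqrt{f(\Pi)}\big)^2\Big]Ln(\gl)\,d\gl\ \ge\ \mathrm{Var}\sqrt{f(\Pi)}=1-\big(\E\sqrt{f(\Pi)}\big)^2\;.$$
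By the Cauchy-Schwarz inequality, the right-hand side is at least $(\frac12\E|f(\Pi)-1|)^2$.
\end{proof}

The next statement is the core of the article. Its assumption provides a reservoir of eigenvalues outside $\Delta$.

\begin{proposition}[Removing one eigenvalue]\label{Prop:Palm}
There are constants $C_0>2$ and $C$ such that the following holds. Let $1\le E\le L$ and $R\ge1$. Let $\Delta$ be a bounded Borel set that does not meet $E+E^{-1/2}[R,C_0R)$, and let $I\subset\Delta$ be an interval contained in $E+E^{-1/2}[-R,R]$. Then
$$\hel^2(\mathsf C_I,\mathsf P_I)\le CR^C\Big(\frac EL+E\int_In\Big)\;.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Th:TV}]
We may assume that $\eps$ is small. By \eqref{Eq:Asymp}, for any $E\ge1$, each interval of $\Delta$ then meets $[E,\infty)$ in an interval of length at most $E^{-1/2}$. Given $R_0\ge1$, it therefore meets at most two of the sets $E+E^{-1/2}[R_0C_0^j,R_0C_0^{j+1})$, $0\le j\le2\ell$. One of these sets is thus disjoint from $\Delta$.

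Suppose first that $\Delta\subset[-A,\infty)$, and cut its intervals at the integers $1,0,-1,\ldots$ We apply Proposition~\ref{Prop:Palm} to each piece $I$, with $R=R_0C_0^j$ chosen as above. If $I\subset[1,\infty)$, we take $E=\inf I$ and $R_0=1$, and note that $En\lesssim N$ on $I$. If $I\subset[-i,1-i)$ for an integer $i\ge0$, we take $E=1$ and $R_0=i+1$, and note that $n\lesssim R_0N$ on $I$. Since $\hel^2(\mathsf C_I,\mathsf P_I)$ is additive in $I$, Lemma~\ref{Lemma:Poincare} gives
$$\dtv^2\lesssim\eps+\frac{A^C}L+\int_{\Delta\cap(-\infty,1)}\jb\gl^CN(\gl)\,d\gl\;.$$
This proves the second claim.

In general, take $A=\ln L$. The mean number of points below $-A$ is at most $LN(-A)\lesssim1/L$ for both processes, see \eqref{Eq:Mean}, so we may discard these points. Splitting the last integral at $-\ln(1/\eps)$ and using \eqref{Eq:Asymp} bounds it by $C\eps\ln^C(1/\eps)$. The same bound holds for $A^C/L$, because $1/L\le\eps$.
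\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Sharp}]
Since $\delta((-\infty,1])<\infty$, we may assume that $\Delta=(E_1,E_2]$ with $E_1\ge1$. Let $\mu:=L\int_\Delta n$. By \eqref{Eq:Z1} at $x=0$, for the reference energies $E_1$ and $E_2$, we have $\E[(\eta_L(\Delta)-\mu)^2]\lesssim L/E_1$.

Next, $\mu E_1/L\asymp E_1(\sqrt{E_2}-\sqrt{E_1})$ goes to infinity. Otherwise, along a subsequence, we would have $E_2\lesssim E_1$ and $\delta(\Delta)\lesssim E_2(\sqrt{E_2}-\sqrt{E_1})\lesssim1$. Hence $\mu\to\infty$ and $(\eta_L(\Delta)-\mu)/\sqrt\mu\to0$ in probability, whereas $(\Pi_L(\Delta)-\mu)/\sqrt\mu$ is asymptotically standard Gaussian.
\end{proof}

\subsection{Centers of mass}

\begin{proof}[Proof of Theorem~\ref{Th:Centers}]
Let $u_m$ be the conditional distribution function of $\kappa_m$ given $D$, evaluated at $\kappa_m$. By Theorem~\ref{Th:Gibbs}, the $u_m$ are i.i.d., uniform and independent of $D$. For $T\ge1$, the function $\exp(-4e^{-T}\cosh\kappa)$ is at bounded $L^1$-distance from $\un_{[-T,T]}$. Hence, when $T_m\ge1$,
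\begin{equation}\label{Eq:um}
u_m=0\vee\Big(\frac12+\frac{\kappa_m}{2T_m}\Big)\wedge1+O(1/T_m)\;.
\end{equation}

We may assume that $L/E_\Delta$ is large. Outside an event of probability $O(1/L)$ there is no eigenvalue below $-\ln L$. The rest of $\Delta$ is covered by the windows $|x|\le2\ln\tau$ of at most $\ell+1$ reference energies $E\le E_\Delta$. It suffices to treat one of them.

Fix $\alpha<\beta<\beta'<1/2$. For $t$ in the grid $\{jL/\lfloor\tau\rfloor:1\le j\le\lfloor\tau\rfloor\}$, let $Z^{(t)}$ and $S^{(t)}$ be the variables associated with the operator on $(0,t)$. By Propositions~\ref{Prop:Moments} and~\ref{Prop:Good}, with probability $1-O(1/\tau)$ the event $\cG$ holds, we have $Z^{(t)}\le\tau^{1/2-\beta'}$ and $S^{(t)}\le\tau^2$ on the whole grid, and the same is true for the reflected noise. We work on this event.

Let $|x_m|\le2\ln\tau$, and write $\Gamma=\Gamma(x_m)\gtrsim\tau/\ln\tau$. For $t$ in the grid, put $z=\gl_m+\ii k/t$. By \eqref{Eq:Hadamard} on $(0,s)$, we have $|y(s,\gl_m)|\le|y(s,z)|$ for all $s$. We then use \eqref{Eq:Weyl} and \eqref{Eq:Z3} on $(0,t)$ to get
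$$\int_0^ty(s,\gl_m)^2ds\lesssim|ky(t,z)|^2\,\tau^2\jb{x_m}^2S^{(t)}\le\exp\big(2\Gamma t/L+o(\tau^{1-\beta})\big)\;.$$
We multiply by $a_m=e^{-T_m-\kappa_m}$, where $T_m=\Gamma+o(\tau^{1-\beta})$, and we argue symmetrically from the right end with $b_m$. With $p_m:=\frac12+\frac{\kappa_m}{2\Gamma}$, this gives
$$\int_0^t\varphi_m^2\le e^{2\Gamma(t/L-p_m)+\tau^{1-\beta}}\;,\qquad\int_t^L\varphi_m^2\le e^{2\Gamma(p_m-t/L)+\tau^{1-\beta}}\;,$$
for $t$ in the grid and for $t=0$. Up to a mass $2e^{-\tau^{1-\beta}}$, the measure $\varphi_m^2dt$ is thus carried by the set $|t/L-p_m|\le C\tau^{-\beta}\ln\tau$. Hence $|U_m/L-p_m|\lesssim\tau^{-\beta}\ln\tau$. As $U_m/L\in[0,1]$, \eqref{Eq:um} gives the same bound on $|U_m/L-u_m|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Micro}]
Fix $h>0$ and take $\Delta=[E-r,E+r]$ with $r=h/(Ln(E))$. Then $r\gamma(E)=h/(4LN(E))\to0$. Since $1/\gamma$ is Lipschitz and $(\ln N)'=4\gamma$, the functions $\gamma$, $N$ and $n$ are uniformly equivalent on $\Delta$ to their values at $E$. It follows that $\eps\lesssim(1+h)/(L\gamma(E))\to0$, and Theorems~\ref{Th:TV} and~\ref{Th:Centers} give the result.
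\end{proof}

Theorem~\ref{Th:Gibbs} and Proposition~\ref{Prop:Exchange} are proved in Section~\ref{Sec:Gibbs}, Propositions~\ref{Prop:Moments} and~\ref{Prop:Good} in Section~\ref{Sec:Fluct}, and Proposition~\ref{Prop:Palm} in Section~\ref{Sec:Palm}. Appendix~\ref{Appendix} contains three elementary estimates that rely only on Section~\ref{Sec:Data}.

\section{Gibbs description}\label{Sec:Gibbs}

In this section $L$ is fixed, and constants may depend on it.

\subsection{Smooth potentials}

Let us replace $\xi$ by a smooth function $q$. We recall the following facts from~\cite[Chapters 1--3]{PT}. The quantities $\gl_j$, $\kappa_j$ and $D(z)$ are analytic functions of $q\in L^2(0,L)$. Set $g_j:=(\chi y)(\cdot,\gl_j)$ and $\beta_j:=\int_0^Lg_j$. The gradients are
$$\nabla\gl_j=\varphi_j^2\;,\qquad\nabla\kappa_j=g_j-\beta_j\varphi_j^2\;,\qquad\nabla D(z)=y(L)\chi y-\chi(L)y^2=D(z)\sum_m\frac{\varphi_m^2}{\gl_m-z}\;,$$
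where the last equality is the eigenfunction expansion of the Green function. They vanish at $0$ and $L$. Moreover
$$\int_0^L\varphi_m^2\,(\varphi_j^2)'=0\;,\qquad\int_0^Lg_m\,g_j'=0\;,\qquad\int_0^Lg_m\,(\varphi_j^2)'=\tfrac12\un_{m=j}\;.$$
Consider the vector fields $W_j^\kappa:=2(\nabla\gl_j)'$ and $W_j^\gl:=-2(\nabla\kappa_j)'$. By these relations, $W_j^\kappa$ increases $\kappa_j$ at unit speed, $W_j^\gl$ increases $\gl_j$ at unit speed, and each leaves all the other $\gl_m,\kappa_m$ unchanged. For $j\le K$, both leave $D_K$ unchanged.

\begin{lemma}\label{Lemma:Drift}
With $J(z):=\chi(L,z)+y'(L,z)$, we have
$$\int_0^Lq\,W_j^\kappa=2(b_j-a_j)\;,\qquad\int_0^Lq\,W_j^\gl=-2\,\frac{J'(\gl_j)}{D'(\gl_j)}\;.$$
\end{lemma}
\begin{proof}
Two solutions $f,g$ at energy $\gl$ satisfy $q(fg)'=(f'g'+\gl fg)'$. This gives the first identity, and also
$$\int_0^Lq\,W_j^\gl=-2\big(\chi'(L)y'(L)+\beta_j(a_j-b_j)\big)\;.$$
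At $z=\gl_j$, variation of constants gives $\partial_z\chi(L)=\beta_j\chi(L)$ and $\partial_zy'(L)=-\beta_jy'(L)+\chi'(L)\int_0^Ly^2$. We add these, divide by $D'(\gl_j)$ and use \eqref{Eq:ab}.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:Gibbs}}

Fix $v,w\in\R^K$ with $\sum_jv_j=0$, and set
$$\partial:=\sum_{j\le K}\big(v_j\partial_{\gl_j}+w_j\partial_{\kappa_j}\big)\;,\qquad X:=2\sum_{j\le K}\Big(w_j(b_j-a_j)-v_j\frac{J'(\gl_j)}{D'(\gl_j)}\Big)\;.$$

\emph{Step 1.} Let $f$ be a smooth, compactly supported function of $(\gl_j,\kappa_j)_{j\le K'}$ and $D_K(\ii)$, where $K'\ge K$. We claim that, for white noise,
\begin{equation}\label{Eq:IBP}
\E[\partial f]=\E[fX]\;.
\end{equation}
Let $\pi_r$ be the projection on the trigonometric polynomials of period $L$ and degree at most $r$. Then $q=\pi_r\xi$ is a standard Gaussian vector in this space. Its primitive $B_r$ is the conditional expectation of $B$ given $\pi_r\xi$. Hence $B_r\to B$ uniformly, almost surely, and $\sup_r\E[e^{C\|B_r\|_\infty}]<\infty$ for every $C$ by Jensen's inequality.

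The field $W:=\sum_j(v_jW^\gl_j+w_jW_j^\kappa)$ equals $(\nabla G)'$ with $G=2\sum_j(w_j\gl_j-v_j\kappa_j)$. As $\nabla G$ vanishes at both ends, $\pi_rW=(\pi_r\nabla G)'$. On the range of $\pi_r$, this is a constant antisymmetric matrix applied to a gradient, so it is divergence free. On the support of $f$, the quantities $|X|$, $\|W\|_{L^2}$ and $\|(\nabla f)'\|_{L^2}$ are at most $Ce^{C\|B_r\|_\infty}$, by \eqref{Eq:Gronwall} and \eqref{Eq:Tent}. Gaussian integration by parts and Lemma~\ref{Lemma:Drift} thus give, for the potential $q$,
$$\E\Big[\int_0^L\nabla f\;\pi_rW\Big]=\E\Big[f\int_0^Lq\,W\Big]=\E[fX]\;.$$
We have $\int\nabla f\,W=\partial f$. Since $\nabla f$ vanishes at both ends, we also have $\|(1-\pi_r)\nabla f\|_{L^2}\le Cr^{-1}\|(\nabla f)'\|_{L^2}$. The left-hand side is therefore $\E[\partial f]+O(1/r)$.

The eigenvalues are continuous functions of $B$, by the min-max principle for the form $\int(\phi'^2-2B\phi\phi')$. Hence so are $f$, $\partial f$ and $X$. Letting $r\to\infty$, we obtain \eqref{Eq:IBP} by uniform integrability.

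\medskip

\emph{Step 2.} We express $X$ through the spectral data. By \eqref{Eq:Weyl}, there is a constant $c$, depending on the noise, such that
$$-\frac{J(z)}{D(z)}=M_0(z)+M_L(z)=c+\sum_{m\le K}\frac{s_m}{\gl_m-z}+\sum_{m>K}s_m\Big(\frac1{\gl_m-z}-\frac1{\gl_m-\ii}\Big)\;.$$
At $\gl_j$, the constant term of the Laurent expansion of the left-hand side is $-J'/D'+s_jD''/(2D')$. By \eqref{Eq:Hadamard}, $D''/(2D')=\sum_{m\ne j}(\gl_j-\gl_m)^{-1}$ at this point. Since $\sum_jv_j=0$, we deduce that
$$-\sum_{j\le K}v_j\frac{J'(\gl_j)}{D'(\gl_j)}=\sum_{m\ge1}s_m\sum_{j\le K,\,j\ne m}\frac{v_j}{\gl_m-\gl_j}+\sum_{j\le K}v_js_j\sum_{m\ne j}\frac1{\gl_m-\gl_j}\;.$$
On the other hand, when $D_K$ is held fixed, \eqref{Eq:Hadamard} and \eqref{Eq:ab} give
$$\partial_{\gl_j}s_m=\frac{s_m}{\gl_m-\gl_j}\ \ (m\ne j)\;,\qquad\partial_{\gl_j}s_j=\sum_{m\ne j}\frac{s_j}{\gl_m-\gl_j}\;,\qquad\partial_{\kappa_j}s_j=b_j-a_j\;.$$
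Hence $X$ is the value at $(\gl_j,\kappa_j)_{j\le K}$ of $\partial\mathcal E$, where $\mathcal E:=2\sum_m(\tilde s_m-s_m)$. The function $\partial\mathcal E$ on $\mathcal O_K$ is $\cF_K$-measurable.

\medskip

\emph{Step 3.} By \eqref{Eq:Hadamard}, $\cF_K$ is generated by $\Sigma_K$, $D_K(\ii)$ and $(\gl_m,\kappa_m)_{m>K}$, all of which are annihilated by $\partial$. So \eqref{Eq:IBP} implies that $\E[\partial f-f\partial\mathcal E\,|\,\cF_K]=0$ for every smooth, compactly supported function $f$ of $(\gl_j,\kappa_j)_{j\le K}$. Let $f$ range over a countable dense family and $(v,w)$ over a basis. Almost surely, the conditional law $\pi$ then satisfies $\partial(e^{\mathcal E}\pi)=0$, in the sense of distributions, for every direction tangent to $\mathcal O_K$. As $\mathcal O_K$ is connected, $e^{\mathcal E}\pi$ is a multiple of the Lebesgue measure.

The last assertion of the theorem follows by conditioning further on $\gl_1,\ldots,\gl_K$, since $K$ is arbitrary.\qed

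\subsection{Proof of Proposition~\ref{Prop:Exchange}}

Theorem~\ref{Th:Gibbs} gives
\begin{equation}\label{Eq:psis}
\psi'(T_m)=2\,\E[s_m\,|\,D]\;.
\end{equation}
Lemma~\ref{Lemma:Weyl} with $E=1$ then shows that $\sum_m\psi'(T_m)\jb{\gl_m}^{-2}<\infty$ almost surely. Since $\bx$ and $\tbx$ have the same sum, $\tilde T_m-T_m=O(\gl_m^{-2})$ for large $m$. So $\Theta$ converges, by \eqref{Eq:psi2}.

Fix $K>d$, condition on $\cF_K$ and integrate out $\kappa_1,\ldots,\kappa_K$. We use $\gl_1<\ldots<\gl_{K-1}$ as coordinates, $\gl_K$ being determined by $\Sigma_K$. They have a density $p_K$ proportional to
$$\exp\Big(\sum_{m\le K}\psi(\tilde T_m)-2\sum_{m>K}(\tilde s_m-s_m)\Big)\;.$$
Let $A_K$ be the set of triples such that the $(K-d)$-th zero of $\hat D$ exceeds all the coordinates in the support of $\sigma$. On $A_K$, the exchange only involves the first $K-1$ eigenvalues, and it changes neither $\gl_K$ nor the variables that generate $\cF_K$. Write $\zeta$ for the remaining $K-1-d$ coordinates. For $G\ge0$ we have
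$$\tilde Q(G\un_{A_K})=\E\int\sigma(d\bx,d\tbx)\int G\un_{A_K}\,p_K(\tbx\cup\zeta)\,d\zeta=\E\sum_\bx\int\sigma_\bx(d\tbx)\,G\un_{A_K}\,\frac{p_K(\tbx\cup\zeta)}{p_K(\bx\cup\zeta)}\;.$$
The last ratio converges to $e^\Theta$ as $K\to\infty$. Fatou's Lemma gives $\tilde Q\ge e^\Theta Q$. By symmetry, $Q\ge e^{-\Theta}\tilde Q$.\qed

\section{Fluctuations of the spectrum}\label{Sec:Fluct}

\subsection{Proof of Proposition~\ref{Prop:Moments}}

The bound on $S$ follows from Lemma~\ref{Lemma:Weyl} and \eqref{Eq:psis}. We turn to $Z$, and write $\|\cdot\|_p$ for the norm of $L^p(\P)$. Let $Z_0\le Z$ be the smallest number in $[1,\infty]$ for which \eqref{Eq:Z1} and \eqref{Eq:Z2} hold.

\medskip

\emph{Step 1: moments of $Z_0$.} Let $j\in\Z$, and let $I\subset(j,j+1]$ be a dyadic interval of length $2^{-l}\ge1/\tau$. Lemmas~\ref{Lemma:Count} and~\ref{Lemma:Prufer}, together with \eqref{Eq:Rescaled}, give
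$$\|\fd(j)\|_p\le C_p\sqrt{\tau\jb j}\;,\qquad\|\eta(I)-\rho(I)\|_p\le C_p\sqrt\tau\,2^{-l/2}\jb j^{1/6}\;.$$
Summing $p$-th powers, with $p>4$, we see that
$$\sup_j\frac{|\fd(j)|}{\sqrt\tau\jb j^{3/4}}+\sup_{j,l,I}\frac{|\eta(I)-\rho(I)|}{\sqrt\tau\jb j^{3/4}2^{-l/4}}$$
is bounded in $L^p$. An interval of length at most $1$ is a union of at most two dyadic intervals per generation and of at most two remainders. Each remainder $I'$ lies in an interval $I$ of the last generation. It satisfies $|\eta(I')-\rho(I')|\le|\eta(I)-\rho(I)|+2\rho(I)$, and $\rho(I)\lesssim\jb j^{1/3}$. Hence $\|Z_0\|_p\le C_p$.

\medskip

\emph{Step 2: linear statistics.} For $w\in\R$ and $0<r\le1$, \eqref{Eq:Z2} gives
\begin{equation}\label{Eq:Local}
\eta([w-r,w+r])\lesssim\jb w^{3/4}\Big(\tau r+Z_0\sqrt\tau\,(r+1/\tau)^{1/4}\Big)\;,\qquad\sum_m\jb{x_m}^{-2}\lesssim\tau+Z_0\sqrt\tau\;.
\end{equation}
Set $H(x):=x(x^2+\tau^{-2})^{-1}\un_{|x|\le1}$. Let $f$ be of class $C^1$, with $xf(x)$ bounded, and write $f'=\sum_jc_jH(\cdot-w_j)+g$. Then
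\begin{equation}\label{Eq:Linear}
\Big|\int f\,d\eta-\int f\rho\Big|\lesssim Z_0\sqrt\tau\Big(\sum_j|c_j|\jb{w_j}+\int|g(x)|\jb x^{3/4}dx\Big)\;.
\end{equation}
Indeed, the left-hand side equals $|\int f'\fd|$. The term $g$ is bounded by \eqref{Eq:Z1}. In the other terms we may replace $\fd$ by $\fd-\fd(w_j)$, because $H$ is odd, and then use \eqref{Eq:Z2}.

\medskip

\emph{Step 3: the characteristic function.} Apply \eqref{Eq:Linear} to $f(x)=\ln|x-w-\ii/\tau|-\ln|x-\ii|$. Here $g=f'-H(\cdot-w)$ is bounded, and is $O(\jb w/x^2)$ for $|x|\ge2\jb w$. By \eqref{Eq:Hadamard}, \eqref{Eq:Thouless} and the bound on $\omega'$, we get
\begin{equation}\label{Eq:Shift}
\cL(w+\ii/\tau)-\Gamma(w)=\Xi+O\big(Z_0\sqrt\tau\jb w^2\big)\;,\qquad\Xi:=\cL(\ii)-\Re\omega(\ii)\;.
\end{equation}
It remains to show that $\|\Xi\|_p\le C_p\sqrt\tau$. We integrate \eqref{Eq:Shift} over $w\in[0,1]$. By \eqref{Eq:Hadamard} and \eqref{Eq:Local},
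$$0\le\int_0^1\big(\cL(w+\ii/\tau)-\cL(w)\big)dw\lesssim\frac1\tau\sum_m\jb{x_m}^{-2}\lesssim Z_0\;.$$
It therefore suffices to bound $\int_0^1(\cL-\Gamma)$. With $\gl=E+w/k\in[E,2E]$, we have
$$\cL(w)=\ln|y'(L,\gl)+\ii ky(L,\gl)|-\ln|\ii+M_L(\gl)/k|\;.$$
By Lemma~\ref{Lemma:Prufer}, the first term differs from $\Gamma(w)$ by at most $C_p\sqrt\tau$ in $L^p$. The function $\ln|\ii+M_L/k|$ is harmonic and non-negative in the upper half-plane, so it dominates the Poisson integral of its boundary values. Hence
$$0\le\int_0^1\ln\big|\ii+M_L(E+w/k)/k\big|\,dw\le2\pi\ln\big(1+|M_L(E+\ii/k)|/k\big)\;.$$
All the moments of the right-hand side are bounded, by Lemma~\ref{Lemma:Weyl}.\qed

\subsection{Proof of Proposition~\ref{Prop:Good}}

We begin with the bound on $T_m$, in a form that will be used again. Call $w\in\R$ \emph{isolated} if every point of $\eta$ other than $w$ is at distance at least $\tau^{-20}$ from $w$. If $w$ is isolated and $Z\le Y$, then
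\begin{equation}\label{Eq:Isolated}
\sum_{x_m\ne w}\ln\frac{|x_m-w-\ii/\tau|}{|x_m-w|}\lesssim Z\jb w\tau^{1/4}\ln\tau\;,\qquad\sum_{x_m\ne w}\ln_+\frac1{|x_m-w|}\lesssim\jb w\tau\;.
\end{equation}
For the first sum, group the points according to $j=\lfloor\tau|x_m-w|\rfloor$. By \eqref{Eq:Local}, the $j$-th group has $O(Z\tau^{1/4}\jb w\jb j^{3/4})$ points. Each contributes $O(\ln\tau)$ if $j=0$, and $O(j^{-2})$ otherwise. The second sum is at most $\int_{\tau^{-20}}^1\eta([w-r,w+r])\,dr/r$, and we use \eqref{Eq:Local} again.

Set $T(w):=T_m$ if $w=x_m$, and $T(w):=\cL(w)$ if $w$ is not a point of $\eta$. By \eqref{Eq:Hadamard}, $\cL(w+\ii/\tau)-T(w)$ equals the first sum in \eqref{Eq:Isolated}, minus $\ln\tau$ if $w$ is a point of $\eta$. With \eqref{Eq:Z3}, we obtain for isolated $w$
\begin{equation}\label{Eq:Tw}
|T(w)-\Gamma(w)|\lesssim Z\sqrt\tau\,\jb w^2\;.
\end{equation}
On $\cG$, this applies to all the points of $\eta$ in $[-Y,Y]$.

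\medskip

We now bound $\P(\cG^c)$. By Proposition~\ref{Prop:Moments}, the event $\cG_0:=\{Z\le Y,\ S\le\tau^2\}$ has probability $1-O(\tau^{-2})$. On $\cG_0$, there are at most $\tau^2$ points in $[-6Y,6Y]$, and their indices are within $\tau^2$ of $LN(E)$. For indices $j_-\le j<j_+$, let $\cA$ be the event on which $\cG_0$ holds and
$$x_{j+1}-x_j<\tau^{-20}\;,\quad x_{j_\pm}\in[-3Y,3Y]\;,\quad x_{j_-}-x_{j_--1}\ge\tau^{-2}\;,\quad x_{j_++1}-x_{j_+}\ge\tau^{-2}\;,$$
where $x_0:=-\infty$. On $\cG_0$, the points cannot fill $[2Y,3Y]$ or $[-3Y,-2Y]$ with gaps smaller than $\tau^{-2}$. Hence $\cG_0\setminus\cG$ is covered by $O(\tau^6)$ such events. It suffices to show that $\P(\cA)\le2\tau^{-10}$.

Call $\{j_-,\ldots,j_+\}$ the block. Define $v_m:=-1/(j-j_-+1)$ for $j_-\le m\le j$, $v_m:=1/(j_+-j)$ for $j<m\le j_+$, and $v_m:=0$ outside the block. Starting from a configuration in $\cA$, move each $x_m$ to $x_m+rv_m$, with $0\le r\le\tau^{-8}$, and keep the norming constants fixed. We claim that each $T_m$ decreases by at most $C\tau^{-3}\jb{x_m}^{-2}$.

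If $m$ is outside the block, then $T_m$ changes by $O(r\tau^2)$ when $|x_m|\le6Y$. When $|x_m|>6Y$, it changes by $O(rY/x_m^2)$, because $\sum_iv_i=0$.

If $m$ is in the block, its distances to the other points of the block do not decrease. The remaining part of $T_m$ varies at a speed at most $|\sum_{i\notin\text{block}}(x-x_i)^{-1}|$, where $x$ is the current position of the point. We compare this sum with $\sum_i(\ii-x_i)^{-1}$, which is $\omega'(\ii)+O(Z\sqrt\tau)=O(\tau)$ by \eqref{Eq:Linear}. The points in $[-6Y,6Y]$ contribute $O(\tau^4)$ to the difference, and the other points $O(Y\tau)$ by \eqref{Eq:Local}. So $T_m$ decreases by $O(r\tau^4)$ at most, and the claim follows.

Since $S\le\tau^2$, the move increases $\sum_m(\tilde s_m-s_m)$ by at most $C/\tau$. The density in Theorem~\ref{Th:Gibbs}, with $K=j_++1$, is thus multiplied by at least $1/2$. Now $\cA$ is determined by $D$ and the norming constants. Condition on $\cF_K$ and on the line of direction $v$ that contains the configuration. At every point of $\cA$, the conditional density of the parameter $r$ is at most $2\tau^8$. The gap $x_{j+1}-x_j$ grows at speed at least $\tau^{-2}$, so $\cA$ meets the line in a set of length at most $\tau^{-18}$. Hence $\P(\cA)\le2\tau^{-10}$.\qed

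\section{Removing one eigenvalue}\label{Sec:Palm}

We prove Proposition~\ref{Prop:Palm} in rescaled coordinates, in which the exchange formula is unchanged. Thus $I\subset\Delta\cap[-R,R]$, the set $\Delta$ does not meet $[R,C_0R)$, and we must show that
\begin{equation}\label{Eq:Goal}
\hel^2(\mathsf C_I,\mathsf P_I)\lesssim R^C\,\frac{1+\rho(I)}\tau\;.
\end{equation}
The left-hand side is at most $\E[\eta(I)]+\rho(I)\lesssim1+\rho(I)$. We may therefore assume that $\tau$ is large and that $R\le\tau^{1/100}$.

\subsection{The move}

Moving a single eigenvalue would be felt by the high-energy part of the spectrum, where the interaction is strong. We move $d:=60$ eigenvalues at once, by adding a constant to the polynomial of which they are the roots. The perturbation then decays like $|x|^{-d}$.

Take an increasing $d$-tuple $\bv_*$ whose first coordinate is $0$. For a small $c\ne0$ of the appropriate sign, the roots $\tbv_*$ of $P_{\bv_*}+c$ are simple and positive. After a dilation, the $2d$ coordinates of $\bv_*$ and $\tbv_*$ are at mutual distance at least $4$. For $\tbv$ near $\tbv_*$, let $\bv=(0,v^2,\ldots,v^d)$ be the roots of $P_{\tbv}-c$, where $c:=P_{\tbv}(0)$. The map $\tbv\mapsto(v^2,\ldots,v^d,c)$ is a local diffeomorphism.

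Fix a smooth probability density $\tilde f$ supported in a small enough ball around $\tbv_*$. If $\tbv$ has density $\tilde f$, then $(v^2,\ldots,v^d)$ has a smooth, compactly supported density $f$. Let $\sigma$ be the image of $\un_I(w)dw\,\tilde f(\tbv)d\tbv$ under
$$(w,\tbv)\mapsto(\bx,\tbx):=(w+R\bv,\ w+R\tbv)\;.$$
On its support, $P_{\tbx}-P_\bx$ is constant and the $2d$ coordinates are at mutual distance at least $R$. All of them except $x^1=w$ lie in $[R,C_0R)$, for an absolute constant $C_0$ that we fix now. The two disintegrations of $\sigma$ are as follows.
\begin{itemize}
\item The measure $\sigma_\bx$ has mass $\un_I(x^1)R^{1-d}f\big((x^j-x^1)_{j\ge2}/R\big)$. It has a bounded density in the parameter $c$, and $\partial_c\tilde x^j=-R/P_\bv'(\tilde v^j)$.
\item The measure $\tilde\sigma_{\tbx}$ has density $\un_I(w)R^{-d}\tilde f((\tbx-w)/R)$ in the parameter $w=x^1$, and $\partial_wx^j=P_{\tbx}'(w)/P_{\tbx}'(x^j)$.
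\end{itemize}
These derivatives keep their sign and are bounded away from zero. Consequently, under $\sigma_\bx$ and under $\tilde\sigma_{\tbx}$, each coordinate has a bounded density.

\subsection{The cost of the move}

Write $\rho(\bx):=\prod_j\rho(x^j)$ and $\bar\Theta:=\Theta-\ln(\rho(\tbx)/\rho(\bx))$.

\begin{lemma}\label{Lemma:Cost}
Let $(\bx,\tbx)$ be in the support of $\sigma$. Assume that $\cG$ holds, that one of the two tuples consists of points of $\eta$, and that the coordinates of the other are at distance at least $\tau^{-20}$ from all the points of $\eta$. Then $|\bar\Theta|\lesssim R^CZ\tau^{-1/2}$.
\end{lemma}
\begin{proof}
The argument is symmetric, so we assume that $\bx$ consists of points of $\eta$. We call the other points of $\eta$ \emph{spectators}, and we write $\approx$ for equality up to $O(R^CZ\tau^{-1/2})$. The letter $w$ ranges over the $2d$ coordinates, which are all isolated. Set
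$$V(x):=\ln\Big|\frac{P_{\tbx}(x)}{P_\bx(x)}\Big|\;,\qquad V_\tau(x):=\ln\Big|\frac{P_{\tbx}(x-\ii/\tau)}{P_\bx(x-\ii/\tau)}\Big|\;.$$
For $|x|\ge CR$, the functions $V$, $V_\tau$ and $xV_\tau'$ are $O(R^d|x|^{-d})$. On the whole line,
\begin{equation}\label{Eq:V}
|V(x)|\lesssim R^C\jb x^{-d}+\sum_w\ln_+\frac1{|x-w|}\;.
\end{equation}
For a spectator, the move replaces $T_m$ by $T_m+V(x_m)$. We split $\Theta$ into three parts.

\smallskip

\emph{The points that move.} After the move, the value of $T$ at $\tilde x^j$ is
$$\cL(\tilde x^j)+\ln\big|P_{\tbx}'(\tilde x^j)/P_\bx(\tilde x^j)\big|=\cL(\tilde x^j)+O(1+\ln R)\;.$$
By \eqref{Eq:Tw}, \eqref{Eq:Rescaled} and \eqref{Eq:psi}, the contribution of these points to $\Theta$ is $\approx\sum_j\ln(\Gamma(\tilde x^j)/\Gamma(x^j))$.

\smallskip

\emph{Spectators with $|x_m|>Y$.} By \eqref{Eq:psi2}, their contribution is $O(R^dY^{2-d}S)=O(R^d\tau^{-9/10})$.

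\smallskip

\emph{Spectators with $|x_m|\le Y$.} Write $\sum^*$ for the sum over these points. They satisfy $|V(x_m)|\lesssim\ln\tau$. By \eqref{Eq:Tw}, any number $T$ between $T_m$ and $T_m+V(x_m)$ is within $O(Z\sqrt\tau\jb{x_m}^2)$ of $\Gamma(x_m)$. The relative error is $O(Y^4\tau^{-1/2})$, which is small. So \eqref{Eq:psi} and \eqref{Eq:Rescaled} give
$$\psi'(T)=\frac1{\Gamma(x_m)}+O\big(Z\tau^{-3/2}\jb{x_m}^4\big)\;.$$
Moreover $\sum^*|V(x_m)|\jb{x_m}^4\lesssim R^C\tau$, by \eqref{Eq:V}, \eqref{Eq:Local} and \eqref{Eq:Isolated}. The contribution of these spectators is therefore $\approx\sum^*V(x_m)/\Gamma(x_m)$. We claim that
$$\sum\nolimits^*\frac{V(x_m)}{\Gamma(x_m)}\approx\sum\nolimits^*\frac{V_\tau(x_m)}{\Gamma(x_m)}\approx\int\frac{V_\tau}\Gamma\,d\eta\approx\int\frac{V_\tau}\Gamma\,\rho\approx\int\frac V\Gamma\,\rho\;.$$
The first error is $O(Y\tau^{-1}ZR\tau^{1/4}\ln\tau)$, by \eqref{Eq:Isolated}. In the second step we add the points of $\bx$, which contribute $O(R\tau^{-1}\ln\tau)$, and the points outside $[-Y,Y]$, which contribute $O(R^dY^{3-d})$ by \eqref{Eq:Local}. The third step is \eqref{Eq:Linear}: by \eqref{Eq:Rescaled}, we have
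$$\Big(\frac{V_\tau}\Gamma\Big)'=\sum_w\pm\frac{H(\cdot-w)}{\Gamma(w)}+g\;,\qquad\frac1{\Gamma(w)}+\int|g(x)|\jb x^{3/4}dx\lesssim\frac{R^C}\tau\;.$$
The last error is $O(R/\tau)$, because $\rho/\Gamma\lesssim\jb x^{1/2}$.

\smallskip

By Lemma~\ref{Lemma:Balance}, and since $\rho/\Gamma$ is proportional to $N$,
$$\int\frac V\Gamma\,\rho=\sum_j\ln\frac{(\rho/\Gamma)(\tilde x^j)}{(\rho/\Gamma)(x^j)}\;.$$
Adding the three parts, the terms in $\Gamma$ cancel and $\Theta\approx\ln(\rho(\tbx)/\rho(\bx))$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Palm}}

Consider the measures
$$\nu:=\frac{\rho(x^1)}{\rho(\bx)}\,Q\;,\qquad\tilde\nu:=\frac{\rho(x^1)}{\rho(\tbx)}\,\tilde Q\;.$$
By Proposition~\ref{Prop:Exchange}, $\tilde\nu=e^{\bar\Theta}\nu$. Therefore
$$\hel^2(\nu,\tilde\nu)\le\int(1\wedge\bar\Theta^2)\,d(\nu+\tilde\nu)\;.$$
Both measures are defined as expectations over the noise. The interval $[-2C_0R,2C_0R]$ contains $O(R^CZ\tau)$ points of $\eta$, and $1/\rho\lesssim R/\tau$ on $[R,C_0R]$. Given the noise, the masses of $\nu$ and $\tilde\nu$ are thus $O(R^CZ^d\eta(I))$ and $O(R^CZ^d\rho(I))$. By the bounds on the densities of the coordinates, the triples that violate the distance condition of Lemma~\ref{Lemma:Cost} have mass $O(R^CZ^{d+1}(1+\eta(I))\tau^{-18})$. The lemma then gives
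\begin{equation}\label{Eq:nunu}
\hel^2(\nu,\tilde\nu)\lesssim R^C\,\E\Big[Z^{d+2}\big(1+\eta(I)+\rho(I)\big)\big(\tau^{-1}+\un_{\cG^c}\big)\Big]\lesssim R^C\,\frac{1+\rho(I)}\tau\;.
\end{equation}
The last step uses the Cauchy-Schwarz inequality, Propositions~\ref{Prop:Moments} and~\ref{Prop:Good}, and the bound $\|\eta(I)\|_4\lesssim1+\rho(I)$ of Lemma~\ref{Lemma:Count}.

We now map a triple $(\bx,\tbx,\hat D)$ to the pair made of $x^1$ and of the zeros of $\hat D$ in $\Delta$. Among the $2d$ coordinates, only $x^1$ belongs to $\Delta$. The images of $\nu$ and $\tilde\nu$ are therefore
$$\nu_*(G)=\E\sum_{x_m\in I}A(x_m)\,G\big(x_m,\eta|_\Delta-\delta_{x_m}\big)\;,\qquad\tilde\nu_*(G)=\E\int_I\tilde A(w)\,G\big(w,\eta|_\Delta\big)\rho(w)\,dw\;,$$
where
$$A(w):=R^{1-d}\int f\Big(\frac{(x^j-w)_{j\ge2}}R\Big)\prod_{j=2}^d\frac{\eta(dx^j)}{\rho(x^j)}\;,\qquad\tilde A(w):=R^{-d}\int\tilde f\Big(\frac{\tbx-w}R\Big)\prod_{j=1}^d\frac{\eta(d\tilde x^j)}{\rho(\tilde x^j)}\;.$$
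Expand each factor as $\eta(dx)=\rho(x)dx+d\fd(x)$. The term without $\fd$ equals $1$. In the other terms, we integrate by parts in each variable that carries $d\fd$. By \eqref{Eq:Rescaled} and \eqref{Eq:Z1}, each such variable yields a factor $O(R^CZ\tau^{-1/2})$. Uniformly over $w\in I$, we get
$$|A(w)-1|+|\tilde A(w)-1|\lesssim R^CZ^d\tau^{-1/2}\;.$$
Since $|\sqrt A-1|\le|A-1|$, it follows that
$$\hel^2(\nu_*,\mathsf C_I)+\hel^2(\tilde\nu_*,\mathsf P_I)\lesssim\frac{R^C}\tau\,\E\big[Z^{2d}(\eta(I)+\rho(I))\big]\lesssim R^C\,\frac{1+\rho(I)}\tau\;.$$
Finally $\hel(\nu_*,\tilde\nu_*)\le\hel(\nu,\tilde\nu)$. So \eqref{Eq:nunu} and the triangle inequality give \eqref{Eq:Goal}.\qed

\appendix

\section{Technical results}\label{Appendix}

\subsection{Number of eigenvalues in an interval}

\begin{lemma}\label{Lemma:Count}
For every $p\ge2$, every $L>0$ and every bounded interval $I$, with $\mu:=L\int_In$, we have $\|\eta_L(I)-\mu\|_p\le C_p(1+\sqrt\mu)$.
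\end{lemma}
\begin{proof}
We may take $I=(a,b]$. Adding a Dirichlet condition at an interior point restricts the quadratic form to a hyperplane, so it lowers the number of eigenvalues below $\gl$ by $0$ or $1$. The mean number of eigenvalues below $\gl$ is thus superadditive in $L$, and becomes subadditive after adding $1$. Hence
\begin{equation}\label{Eq:Mean}
LN(\gl)-1\le\E\big[\eta_L((-\infty,\gl])\big]\le LN(\gl)\;.
\end{equation}
Let $\mathsf n(s,t)$ be the number of eigenvalues in $I$ of the operator on $(s,t)$. The same observation gives $|\mathsf n(r,t)-\mathsf n(r,s)-\mathsf n(s,t)|\le1$ for $r<s<t$.

Cut $(0,L)$ into $\lceil\mu\rceil$ blocks of equal length $l$. By \eqref{Eq:Mean}, $\E[\mathsf n(0,l)]\le2$. By Sturm's oscillation theorem, $t\mapsto\mathsf n(s,t)$ is adapted, right-continuous, starts from $0$ and has unit jumps. Set $t_0:=0$, and let $t_{j+1}$ be the first time $t$ such that $\mathsf n(t_j,t)=5$. Then $\P(t_1\le l)\le\P(\mathsf n(0,l)\ge4)\le1/2$, and the strong Markov property gives $\P(t_j\le l)\le2^{-j}$. If $t_j\le l<t_{j+1}$, then $\mathsf n(0,l)\le6j+4$. So $\|\mathsf n(0,l)\|_p\le C_p$.

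For each block $(s,t)$, the variable $\eta_L(I)$ differs by at most $2+\mathsf n(s,t)$ from a function of the noise outside the block. When the blocks are revealed one at a time, the martingale increments of $\eta_L(I)$ are therefore bounded in $L^p$. Burkholder's inequality and \eqref{Eq:Mean} conclude the proof.
\end{proof}

\subsection{Pr\"ufer variables}

For $\gl\ge1$, write $y'+\ii\sqrt\gl\,y=re^{\ii\theta}$, with $\theta$ continuous and $\theta(0)=0$. We recall the following facts, see for instance~\cite{DL24}. The phase $\theta$ modulo $\pi$ is a Markov process, and $\theta$ crosses $\pi\Z$ only upwards. The mean time between two crossings is $1/N(\gl)$. The number of eigenvalues in $(-\infty,\gl]$ is $\lfloor\theta(L)/\pi\rfloor$.

\begin{lemma}\label{Lemma:Prufer}
For $\gl,L\ge1$ and $p\ge2$, we have $\|\ln r(L)-L\gamma(\gl)\|_p+\|\theta(L)-\pi LN(\gl)\|_p\le C_p\sqrt{L/\gl}$.
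\end{lemma}
\begin{proof}
By It\^o's formula,
$$d(\ln r+\ii\theta)=\ii\sqrt\gl\,dt+\frac{e^{-\ii\theta}\sin\theta}{\sqrt\gl}\,dB+\frac{g(\theta)}\gl\,dt\;,\qquad g(\theta):=-\tfrac12e^{-2\ii\theta}\sin^2\theta\;.$$
The stochastic integral is at most $C_p\sqrt{L/\gl}$ in $L^p$. Let $\zeta$ be the hitting time of the next multiple of $\pi$. By the strong Markov property, $\E_\theta[\zeta]\le\E_0[\zeta]\le1/N(1)$ for every starting point. Set
$$\bar g:=\frac{\E_0\int_0^\zeta g(\theta(t))dt}{\E_0[\zeta]}\;,\qquad h(\theta):=\E_\theta\int_0^\zeta\big(g(\theta(t))-\bar g\big)dt\;.$$
The function $h$ is bounded uniformly in $\gl$. The integrals of $g-\bar g$ over complete rotations are i.i.d.~and centered. By Wald's identity, $h(\theta(t))+\int_0^t(g(\theta(s))-\bar g)ds$ is thus a martingale. Its increments over unit times are bounded, so $\|\int_0^L(g(\theta(s))-\bar g)ds\|_p\le C_p\sqrt L$.

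We have shown that $\ln r(L)+\ii\theta(L)$ is within $C_p\sqrt{L/\gl}$ of $L(\ii\sqrt\gl+\bar g/\gl)$ in $L^p$. Letting $L\to\infty$ identifies the slope as $\gamma(\gl)+\ii\pi N(\gl)$.
\end{proof}

\subsection{A bound on the Weyl functions}

\begin{lemma}\label{Lemma:Weyl}
Let $1\le E\le L$ and $z=E+\ii/k$. Then $\E|M_0(z)|=\E|M_L(z)|\lesssim k$, and $\E\sum_ms_m\jb{x_m}^{-2}\lesssim1$.
\end{lemma}
\begin{proof}
All norms are in $L^2(0,E)$. By \eqref{Eq:Weyl}, $\|\chi+M_0y\|^2\le k|M_0|$. Hence $|M_0|\,\|y\|\le\|\chi\|+\sqrt{k|M_0|}$, which implies
$$|M_0|\le2\|\chi\|\,\|y\|^{-1}+k\|y\|^{-2}\;.$$
By It\^o's formula, the drift of $|\chi'|^2+E|\chi|^2$ is at most
$$2k^{-1}|\chi||\chi'|+|\chi|^2\le2E^{-1}\big(|\chi'|^2+E|\chi|^2\big)\;.$$
Its expectation is therefore at most $e^2E$ on $[0,E]$. We deduce that $\E\|\chi\|^2\lesssim E$ and $\E\|\chi'\|^2\lesssim E^2$, and then that $\E\|y\|^{-2}\lesssim1$ by \eqref{Eq:Tent}. This proves the first claim. The second follows because, by \eqref{Eq:Weyl}, $\sum_ms_m/(1+x_m^2)=k^{-1}\Im(M_0+M_L)(z)$.
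\end{proof}

\end{document}
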